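\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \medbreak}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\cH}{\mathcal{H}}
\title{The Strong EH-Property Forces Linear Pure Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure pair in a tournament consists of two disjoint sets of vertices with all edges between them directed the same way. Choromanski introduced the \emph{strong EH-property} as a tool for proving the Erd\H{o}s-Hajnal Conjecture for prime tournaments. We prove that it gives much more. If a family of tournaments has this property, then every tournament avoiding the family has a pure pair in which both sets have linear size. The proof rests on a self-improvement theorem: pure pairs with one very small side, if they occur in the right places, can be amplified to linear pure pairs.

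We deduce that excluding any galaxy forces linear pure pairs. We also settle two of the three six-vertex cases left open by Chudnovsky, Scott, Seymour and Spirkl, so that excluding any tournament on at most six vertices forces linear pure pairs, with one possible exception. Finally, we obtain a limit on Choromanski's method: every tournament to which it applies has an ordering whose backward edges form a forest.
\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal Conjecture, tournaments, pure pairs, strong EH-property, galaxies

\section{Introduction}

All tournaments are finite. We write $|T|$ for the number of vertices of a tournament $T$, and $tr(T)$ for the largest size of a transitive subtournament. We write $x\to y$ if $(x,y)$ is an edge. Let $X,Y\subseteq V(T)$ be disjoint and nonempty. The \emph{directed density} $d(X,Y)$ is the proportion of pairs $(x,y)\in X\times Y$ with $x\to y$. If $d(X,Y)=1$, then $X$ is \emph{complete to} $Y$. The pair $(X,Y)$ is \emph{pure} if one of the two sets is complete to the other. For a family $\cH$ of tournaments, $T$ is \emph{$\cH$-free} if none of its subtournaments is isomorphic to a member of $\cH$. We identify a tournament $H$ with the family $\{H\}$.

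Alon, Pach and Solymosi \cite{aps} showed that the Conjecture of Erd\H{o}s and Hajnal \cite{eh} is equivalent to the following assertion.

\begin{theorem}\label{conj}
{\bf Conjecture.} Every tournament $H$ has the \emph{EH-property}: for some $\epsilon>0$, all $H$-free tournaments $T$ satisfy $tr(T)\ge |T|^{\epsilon}$.
\end{theorem}

We say that $\cH$ \emph{forces linear pure pairs} if there is $\epsilon>0$ such that every $\cH$-free tournament $T$ with $|T|\ge2$ has a pure pair $(A,B)$ with $|A|,|B|\ge\epsilon|T|$. This implies the EH-property by a simple induction. In \cite{bccz,csss} it is called the strong Erd\H{o}s-Hajnal property. We reserve the name \emph{strong EH-property} for the different notion introduced in \cite{ch}, which is recalled in Section 2.

Given an ordering of $V(T)$, an edge is \emph{backward} if it goes from a later vertex to an earlier one. A \emph{galaxy} is a tournament with an ordering in which the undirected graph of backward edges has the following form. Each component is a single vertex or a star. The center of each star precedes all its leaves or follows all of them. No center lies between two leaves of another star. We also need two tournaments on $\{1,\dots,6\}$, given by their backward edges in the natural ordering:
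$$H_6:\ (4,1),(6,1),(6,2),(5,3);\qquad H_D:\ (4,1),(6,1),(6,3),(5,2).$$
The tournament $H_D$ arises from the seven-vertex Paley tournament $P_7$ by deleting a vertex.

Berger, Choromanski and Chudnovsky proved the EH-property for galaxies \cite{bcc} and for all six-vertex tournaments other than $H_D$ \cite{bcc6}. Choromanski \cite{ch} isolated the strong EH-property as the mechanism behind such proofs, and showed that it is preserved by a product operation. He called the resulting tournaments \emph{regular} and asked for a description of them. Nguyen, Scott and Seymour later proved the EH-property by other methods for further tournaments \cite{nss4}, and for every tournament that is a union of two transitive sets \cite{nss6}. The latter class contains $H_D$.

Much less is known about linear pure pairs. Berger, Choromanski, Chudnovsky and Zerbib \cite{bccz} showed that the five-vertex tournament with all out-degrees two forces them. Chudnovsky, Scott, Seymour and Spirkl \cite{csss} proved that a tournament forcing them must have an ordering whose backward edges form a forest, and conjectured the converse. They verified it for most tournaments with three backward edges, and for all tournaments on at most six vertices except $H_D$, $H_6$ and the reverse of $H_6$. Zayat \cite{z1,z2} treated certain further families, such as forests of stars with at most two edges and consecutive leaves. For general forests, a theorem of Scott, Seymour and Spirkl \cite{sss} gives pure pairs of size $|T|^{1-o(1)}$.

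The arguments of \cite{bcc,bcc6,ch} produce a pure pair with one linear side, whose other side is a transitive set of size proportional to $tr(T)$. That side may be very small. Our main result says that the linear conclusion follows nevertheless.

\begin{theorem}\label{main}
Every family with the strong EH-property forces linear pure pairs. In particular, every regular tournament does.
\end{theorem}

This applies at once to all the families shown to be regular in \cite{ch}, among them the pseudogalaxies, the $C_5$-chains and the $\alpha$-galaxies. We prove the following two applications directly, without relying on the verifications in \cite{ch}.

\begin{theorem}\label{galaxy}
Every galaxy forces linear pure pairs.
\end{theorem}

\begin{theorem}\label{six}
The tournament $H_6$ and its reverse force linear pure pairs. Consequently so does every tournament on at most six vertices, except possibly $H_D$.
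\end{theorem}

The idea is to replace the transitive sets of \cite{bcc} by objects supplied by the statement being proved. We show by induction that an $n$-vertex $\cH$-free tournament contains $h$ sets of size $cn$, each complete to the next ones. Inside any linear subset, induction provides such sets with a constant-factor loss in size. They can play the role of the pieces of a transitive set, and they yield a pure pair whose small side has size $\Omega(cn)$. By merging many of these pairs we gain any constant factor on the small side, and pay for it only on the large side. The payment does not depend on $c$, so the induction closes once $c$ is small enough.

The paper is organized as follows:
\begin{itemize}
\item Section 2 contains the definitions and two preliminary lemmas,
\item Section 3 contains the self-improvement theorem and the proof of \ref{main},
\item Section 4 contains the proofs of \ref{galaxy} and \ref{six}, and a necessary condition for regularity,
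\item Section 5 describes what remains open.
\end{itemize}

\section{Preliminaries}

\subsection{m-sequences and the strong EH-property}

The definitions in this subsection come from \cite{ch}. Let $v\in\{0,1\}^m$, and let $\eta$ assign a positive integer $\eta_i$ to each $i$ with $v_i=1$. Disjoint sets $S_1,\dots,S_m$ in a tournament $T$ form a \emph{$(v,\eta,c,\lambda)$-m-sequence} if:
\begin{itemize}
\item $|S_i|\ge c|T|$ whenever $v_i=0$;
\item whenever $v_i=1$, the set $S_i$ is transitive and is partitioned into sets $S_{i,1},\dots,S_{i,\eta_i}$ of size at least $c\cdot tr(T)$, with $S_{i,j}$ complete to $S_{i,j'}$ for $j<j'$;
\item $d(S_i,S_j)\ge1-\lambda$ for $i<j$.
\end{itemize}
The \emph{parts} of the m-sequence are the sets $S_i$ with $v_i=0$ and the sets $S_{i,j}$, numbered in their natural order. A pure pair $(A,B)$ is \emph{$c$-strong} if $|A|\ge c|T|$, and either $|B|\ge c|T|$, or $B$ is transitive and $|B|\ge c\cdot tr(T)$.

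A finite nonempty family $\cH$ has the \emph{strong EH-property} if there are $v,\eta$ and, for each $H\in\cH$, an injective map $f_H$ from $V(H)$ to the indices of the parts, with the following property. For every $c_1>0$ there are $\lambda_0,c_2>0$ such that every $(v,\eta,c_1,\lambda_0)$-m-sequence, in any tournament, contains
\begin{itemize}
\item a copy of some $H\in\cH$ in which each vertex $x$ is mapped to part number $f_H(x)$, or
\item a $c_2$-strong pair.
\end{itemize}

We call $H$ \emph{regular} if there is a family with the strong EH-property all of whose members contain $H$. The definition in \cite{ch} uses a product of two families with the strong EH-property. By the product theorem of that paper, it is covered by ours.

\subsection{Chains and systems}

A \emph{chain} of \emph{length} $h$ and \emph{width} $w\ge1$ is a sequence $(X_1,\dots,X_h)$ of disjoint sets of size $w$, called \emph{links}, such that $X_i$ is complete to $X_j$ for $i<j$. Nothing is assumed about the edges inside a link.

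A \emph{$(k,h,\lambda)$-system} of \emph{dimensions} $(w,W)$ consists of disjoint sets $L_1,\dots,L_k$ of size $W\ge1$, called \emph{blocks}, such that:
\begin{itemize}
\item each block is partitioned into chains of length $h$ and width $w$;
\item $d(L_i,L_j)\ge1-\lambda$ for $i<j$.
\end{itemize}
A \emph{$\theta$-uneven pair} of the system is a pure pair $(A,B)$ inside $L_1\cup\dots\cup L_k$ with $|A|\ge\theta w$ and $|B|\ge\theta W$.

The first lemma is standard.

\begin{theorem}\label{rodl}
For every tournament $H$, integer $k\ge1$ and $\lambda>0$, there is $\rho\in(0,1]$ such that every $H$-free tournament $T$ with $|T|\ge1/\rho$ contains disjoint sets $A_1,\dots,A_k$ of a common size at least $\rho|T|$, with $d(A_i,A_j)\ge1-\lambda$ for $i<j$.
\end{theorem}

\Proof
Let $J$ be the ordered graph of backward edges of some ordering of $H$. By a theorem of R\"odl and Winkler \cite{rw}, there is a graph $P$ such that every ordering of $P$ contains an induced order-preserving copy of $J$. Order $V(T)$ arbitrarily and let $G$ be the graph of backward edges. Then $G$ has no induced copy of $P$.

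By R\"odl's theorem \cite{rodl}, there is $\delta>0$, depending only on $P,k,\lambda$, and a set $X$ with $|X|\ge\delta|T|$, such that $G[X]$ or its complement has at most $\lambda|X|^2/(4k^2)$ edges. Reversing the ordering complements $G$, so we may assume that $G[X]$ does. Put $\rho=\delta/(2k)$. Then $|X|\ge2k$, and we take $k$ successive intervals of $X$, each of size $\lfloor|X|/k\rfloor\ge|X|/(2k)$.
\bbox

The second lemma selects one chain from each of several blocks.

\begin{theorem}\label{select}
Let a $(k,h,\lambda)$-system and a set $I\subseteq\{1,\dots,k\}$ be given. One can replace each block $L_i$ with $i\in I$ by the $h$ links of one of its chains so that the resulting sequence $Z_1,\dots,Z_\ell$ satisfies $d(Z_{p'},Z_p)\le k^2h^4\lambda$ for all $p<p'$.
\end{theorem}

\Proof
Choose the chains uniformly and independently. If $Z_p$ comes from $L_i$, then each vertex of $L_i$ belongs to $Z_p$ with probability at most $h|Z_p|/W$. So if $p<p'$ and $Z_p,Z_{p'}$ come from different blocks, the expectation of $d(Z_{p'},Z_p)$ is at most $h^2\lambda$. If they come from the same block, this density is zero. There are at most $(kh)^2$ pairs, so for some choice the sum of all these densities is at most $k^2h^4\lambda$.
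\bbox

\section{Strong EH-property and linear pure pairs}

\subsection{The self-improvement theorem}

In the following criterion $w$ may be arbitrarily small compared with $W$.

\begin{theorem}\label{criterion}
A nonempty family $\cH$ of tournaments forces linear pure pairs if and only if there are integers $k\ge1$, $h\ge2$ and reals $\lambda>0$, $\theta\in(0,1]$ such that every $(k,h,\lambda)$-system in an $\cH$-free tournament has a $\theta$-uneven pair.
\end{theorem}

Necessity is immediate, since a linear pure pair in the union of the blocks is uneven for a suitable $\theta$. For sufficiency, fix $\cH,k,h,\lambda,\theta$ as in the statement. Throughout this subsection all chains have length $h$, and $T$ is $\cH$-free. Apply \ref{rodl} to a member of $\cH$, with $k$ and $\lambda/16$, to obtain $\rho$. Put
$$\sigma=\frac{\theta\rho}{4h}\le\frac18.$$
A set $U\subseteq V(T)$ is \emph{$(w,\alpha)$-rich} if each of its subsets of size at least $\alpha|U|$ contains a chain of width $w$.

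\begin{theorem}\label{one}
If $U$ is $(w,\sigma)$-rich and $1\le w\le\sigma|U|$, then $U$ contains a pure pair $(A,B)$ with $|A|\ge\theta w$ and $|B|\ge\sigma|U|$.
\end{theorem}

\Proof
Since $|U|\ge1/\sigma\ge1/\rho$, there are disjoint sets $A_1,\dots,A_k\subseteq U$ of a common size $a\ge\rho|U|$ with $d(A_j,A_i)\le\lambda/16$ for $i<j$. We have $hw\le a/4$, so $p=\lfloor a/(2hw)\rfloor$ is at least $a/(4hw)$.

Remove $p$ disjoint chains of width $w$ from each $A_i$, one after another. This is possible because at least $a/2\ge\sigma|U|$ vertices of $A_i$ always remain. Let $L_i$ be the union of these chains. It has size $W=phw\ge a/4$, and hence $d(L_j,L_i)\le\lambda$ for $i<j$. The sets $L_i$ therefore form a $(k,h,\lambda)$-system. A $\theta$-uneven pair of this system is as required, because $\theta W\ge\theta\rho|U|/4\ge\sigma|U|$.
\bbox

Next we enlarge the small side. It is essential that the richness assumption below does not depend on $K$.

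\begin{theorem}\label{merge}
For every integer $K\ge1$ there is $\tau(K)\in(0,1]$, depending only on $K,\theta,\sigma$, with the following property. If $U$ is $(w,\sigma/2)$-rich and $1\le w\le\tau(K)|U|$, then $U$ contains a pure pair $(A,B)$ with $|A|\ge Kw$ and $|B|\ge\tau(K)|U|$.
\end{theorem}

\Proof
Put $r=\lceil K/\theta\rceil$, $q=\lceil8r/\sigma\rceil$ and $\tau(K)=\sigma2^{-q-2}$. Then $qw\le|U|/2$ and $w\le\sigma|U|/2$.

We find pure pairs $(A_j,B_j)$ in $U$, for $j=1,\dots,q$, such that the sets $A_j$ are disjoint and
$$|A_j|=\lceil\theta w\rceil\le w,\qquad |B_j|\ge\sigma|U|/2.$$
Suppose that the first $j-1$ pairs have been found. The set $U'=U\setminus(A_1\cup\dots\cup A_{j-1})$ has size at least $|U|/2$. Hence it is $(w,\sigma)$-rich and $w\le\sigma|U'|$. We apply \ref{one} to $U'$ and trim the first set of the resulting pair.

The sizes of the sets $B_j$ sum to at least $q\sigma|U|/2$. Vertices lying in fewer than $q\sigma/4$ of them contribute at most half of this amount. So at least $\sigma|U|/4$ vertices lie in at least $q\sigma/4\ge2r$ of them. For each such vertex $x$, choose a set $I(x)$ of $r$ indices $j$ with $x\in B_j$, so that either $A_j$ is complete to $B_j$ for all $j\in I(x)$, or $B_j$ is complete to $A_j$ for all $j\in I(x)$.

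Some set $I$ is chosen by at least $2^{-q}\sigma|U|/4=\tau(K)|U|$ vertices. Let $A=\bigcup_{j\in I}A_j$ and $B=\bigcap_{j\in I}B_j$. These sets are disjoint and form a pure pair. Moreover $|A|\ge r\theta w\ge Kw$ and $|B|\ge\tau(K)|U|$.
\bbox

\noindent{\bf Proof of \ref{criterion}.}\ \
Put $\mu_0=1$, and for $i=1,\dots,h$ put
$$K_i=\left\lceil\frac{2}{\sigma\mu_{i-1}}\right\rceil,\qquad \mu_i=\tau(K_i)\mu_{i-1}.$$
Only now do we define $c=\sigma\mu_h/2^{h+1}$. We prove the following by induction on $n$.

\medskip
\noindent$(*)$ \emph{Every $\cH$-free tournament $T$ on $n\ge2^h$ vertices contains a chain of width $\lceil cn\rceil$.}
\medskip

If $cn\le1$, the vertices of a transitive subtournament of size $h$ give such a chain, and one exists since $n\ge2^h$. So assume that $cn>1$.

We construct sets $V(T)=U_0\supseteq U_1\supseteq\dots\supseteq U_h$ and sets $A_i\subseteq U_{i-1}\setminus U_i$ such that, for $1\le i\le h$,
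$$(A_i,U_i)\text{ is pure},\qquad |A_i|\ge cn,\qquad |U_i|\ge\mu_in.$$
Suppose that $U_{i-1}$ has been constructed. Put $n_i=\lceil\sigma\mu_{i-1}n/2\rceil$ and $w_i=\lceil cn_i\rceil$. We have $n_i<n$, and
$$n_i\ge\frac{\sigma\mu_hn}{2}>\frac{\sigma\mu_h}{2c}=2^h.$$
By the induction hypothesis, every set of $n_i$ vertices contains a chain of width $w_i$. Since $|U_{i-1}|\ge\mu_{i-1}n$, it follows that $U_{i-1}$ is $(w_i,\sigma/2)$-rich. Also
$$w_i\le\lceil cn\rceil\le2cn\le\mu_in\le\tau(K_i)|U_{i-1}|.$$
Thus \ref{merge} gives a pure pair $(A_i,U_i)$ in $U_{i-1}$ with
$$|A_i|\ge K_iw_i\ge K_i\,c\,\frac{\sigma\mu_{i-1}n}{2}\ge cn,\qquad |U_i|\ge\tau(K_i)|U_{i-1}|\ge\mu_in.$$
This completes the construction.

For $i<j$ we have $A_j\subseteq U_i$. List first the sets $A_i$ that are complete to $U_i$, in increasing order of $i$, and then the others, in decreasing order of $i$. Every set in this list is complete to every later one. Trimming the sets to size $\lceil cn\rceil$ proves $(*)$.

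Since $h\ge2$, the first two links form a pure pair with both sides of size at least $cn$. If $2\le n<2^h$, any two vertices form such a pair, because $c<2^{-h}$.
\bbox

\subsection{From m-sequences to systems}

The strong EH-property concerns transitive sets of size comparable to $tr(T)$, whereas the links of a chain have no internal structure. However, the copies in its definition use at most one vertex from each part. We are therefore free to change the edges inside the parts, and we do so in a way that makes the links transitive and controls $tr(T)$.

\medskip
\noindent{\bf Proof of \ref{main}.}\ \
Let $\cH$ have the strong EH-property, with $v\in\{0,1\}^m$, $\eta$ and maps $f_H$. Choose $h\ge2$ at least as large as every $\eta_i$, and put
$$c_1=\frac1{(m+2)h}.$$
Let $\lambda_0$ and $c_2$ correspond to $c_1$. We may assume that both are less than $1$. Put
$$\lambda=\frac{\lambda_0}{m^2h^4},\qquad\theta=\frac{c_2}{mh}.$$
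By \ref{criterion}, it suffices to find a $\theta$-uneven pair in an arbitrary $(m,h,\lambda)$-system $L_1,\dots,L_m$, of dimensions $(w,W)$, in an $\cH$-free tournament $T$.

Apply \ref{select} with $I=\{i:v_i=1\}$. For $i\in I$, keep only the first $\eta_i$ links of the chosen chain and let $S_i$ be their union. For $i\notin I$, let $S_i=L_i$. Then $d(S_i,S_j)\ge1-\lambda_0$ for $i<j$. Call the kept links and the kept blocks \emph{cells}. There are at most $mh$ cells.

Choose an integer $t$ so large that $r=\lfloor2\log_2(tW)\rfloor+1$ satisfies $2r\le\theta tw$. There is a tournament $R$ on $tW$ vertices with no pure pair whose sides both have size $r$. Indeed, in a random tournament the expected number of ordered pairs of $r$-sets with the first complete to the second is at most $(tW)^{2r}2^{-r^2}<1$. In particular $tr(R)<2r\le tw$.

Build a tournament $T'$ as follows.
\begin{itemize}
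\item Replace every vertex of every cell by $t$ copies. Edges between copies of vertices from different cells are directed as in $T$.
\item The $tw$ copies arising from a link form a transitive tournament. The $tW$ copies arising from a block form a copy of $R$.
\item Add one further copy of $R$ and one further transitive tournament on $tw$ vertices, with all remaining edges directed arbitrarily.
\end{itemize}
Let $S_i'$ be the set of copies of vertices of $S_i$. The sets $S_1',\dots,S_m'$ and the two added sets partition $V(T')$. Each of these $m+2$ sets has at most $tW$ vertices and no transitive subset of size more than $htw$. Hence
$$tW\le|T'|\le(m+2)tW,\qquad tw\le tr(T')\le(m+2)htw.$$
For $i\in I$ the set $S_i'$ is transitive, since it arises from links of one chain. The densities between the sets $S_i'$ equal those between the sets $S_i$. So $(S_1',\dots,S_m')$ is a $(v,\eta,c_1,\lambda_0)$-m-sequence in $T'$, and its parts correspond to the cells.

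A copy of a member of $\cH$ with its vertices in distinct parts would project to a copy in $T$, which is impossible. Therefore the m-sequence contains a $c_2$-strong pair $(A,B)$. We have $|A|\ge c_2tW$, and in both cases of the definition $|B|\ge c_2\,tr(T')\ge c_2tw$. Choose $A'\subseteq A$ and $B'\subseteq B$, each inside a single part, with
$$|A'|\ge\theta tW,\qquad|B'|\ge\theta tw.$$

If $A'$ and $B'$ lie in different parts, their projections to $T$ form a pure pair with sides of size at least $\theta W$ and $\theta w$, as required. Suppose that they lie in the same part. Both have size at least $r$, so this part is not a copy of $R$. It therefore arises from a link, and $tw\ge|A'|\ge\theta tW$. Thus $w\ge\theta W$, and the first two links of any chain of the system form a $\theta$-uneven pair.

This proves the first assertion. For the second, if every member of $\cH$ contains $H$, then every $H$-free tournament is $\cH$-free.
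\bbox

\section{Applications}

We first record what a system with no uneven pair provides. The way it is used below, to combine separate configurations by deleting backward neighbors, follows \cite{bcc,ch}.

Fix $k\ge1$ and $h\ge2$, and put
$$s=kh,\qquad\lambda=\frac1{8s^4h^2},\qquad\theta=\frac1{8s}.$$
Declare each index in $\{1,\dots,k\}$ to be \emph{plain} or \emph{split}. Given a sequence of disjoint sets, two vertices in different sets are \emph{backward neighbors} if the edge between them goes from the later set to the earlier one.

\begin{theorem}\label{tool}
Suppose that a $(k,h,\lambda)$-system of dimensions $(w,W)$ has no $\theta$-uneven pair. Then there is a sequence $Y_1,\dots,Y_\ell$, with $\ell\le s$, obtained by replacing each plain block by a subset of size at least $W/2$ (a \emph{plain set}), and each split block by subsets of size at least $w/2$ of the $h$ links of one of its chains, such that the following hold. Call a subset of $Y_p$ \emph{big} if it contains at least half of $Y_p$.
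\begin{itemize}
\item[(a)] Given at most $s$ vertices from sets other than $Y_p$, the vertices of $Y_p$ with no backward neighbor among them form a big subset.
\item[(b)] If $Y$ is a big subset of $Y_p$, and $Y_{p'}$ is plain with $p'\ne p$, then fewer than $\theta W$ vertices of $Y_{p'}$ have no backward neighbor in $Y$.
\item[(c)] Any two subsets of different plain sets, each of size at least $\theta W$, contain a pair of backward neighbors.
\end{itemize}
\end{theorem}

\Proof
By \ref{select} we obtain sets $Z_1,\dots,Z_\ell$ with $d(Z_{p'},Z_p)\le1/(8s^2)$ for $p<p'$. Let $Y_p$ consist of the vertices of $Z_p$ that have at most $|Z_{p'}|/(4s)$ backward neighbors in $Z_{p'}$ for every $p'\ne p$. Each $p'$ excludes at most a fraction $1/(2s)$ of $Z_p$, so $|Y_p|\ge|Z_p|/2$. Thus every vertex of $Y_{p'}$ has at most $|Y_p|/(2s)$ backward neighbors in $Y_p$, which gives (a). Big subsets have size at least $w/4\ge\theta w$. So a failure of (b) or (c) would give a $\theta$-uneven pair.
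\bbox

\subsection{Galaxies}

\noindent{\bf Proof of \ref{galaxy}.}\ \
Fix an ordering of $H$ as in the definition of a galaxy. Cut it into intervals, each of which is either a single center or a maximal run of vertices that are not centers. All the leaves of any one star lie in the same run, since no center lies between two of them. Let $k$ be the number of intervals and let $h=\max(2,|H|)$. Declare the centers plain and the runs split.

By \ref{criterion}, it suffices to find $H$ in any $(k,h,\lambda)$-system with no $\theta$-uneven pair. Apply \ref{tool}. Assign each center to its plain set, and the vertices of each run, in order, to the first sets arising from the corresponding chain.

We embed the components of the graph of backward edges one at a time. Before embedding a component, delete from the sets assigned to it all backward neighbors of vertices already chosen. By (a), big subsets remain. If the component is a single vertex, choose any remaining vertex. If it is a star, at least $W/4$ candidates remain for its center. By (b), each leaf set rules out fewer than $\theta W$ of them, and $s\theta W=W/8$. So some candidate has a backward neighbor in each remaining leaf set. Choose it, together with one such neighbor for each leaf. No two leaves are backward neighbors, because they lie in different links of one chain.

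The backward edges among the chosen vertices are now exactly those of $H$.
\bbox

\subsection{Tournaments on six vertices}

We use a second ordering of $H_6$, as in \cite{bcc6,ch}. In the ordering $(2,4,1,5,3,6)$, the backward edges are $1\to2$, $6\to2$, $6\to1$ and $3\to4$. Hence a sequence $(z_1,\dots,z_6)$ induces a copy of $H_6$ if its set of backward edges is either of
\begin{align}
&\{(z_4,z_1),(z_6,z_1),(z_6,z_2),(z_5,z_3)\},\label{first}\\
&\{(z_3,z_1),(z_6,z_1),(z_6,z_3),(z_5,z_2)\}.\label{second}
\end{align}

\noindent{\bf Proof of \ref{six}.}\ \
Take $k=6$ and $h=3$. Declare the third index split and the others plain. By \ref{criterion}, it suffices to find $H_6$ in any $(6,3,\lambda)$-system with no $\theta$-uneven pair. Denote the sets given by \ref{tool}, in order, by
$$A,\ A',\ X_1,\ X_2,\ X_3,\ E,\ E',\ D,$$
where $X_1,X_2,X_3$ lie in the links of one chain.

By (b), at least $W/2-\theta W\ge\theta W$ vertices of $A$ have a backward neighbor in $X_3$. Likewise at least $\theta W$ vertices of $D$ have a backward neighbor in $X_1$. By (c), there are $a\in A$, $b\in X_1$, $c\in X_3$ and $d\in D$ with
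$$c\to a,\qquad d\to b,\qquad d\to a.$$
Also $b\to c$, since $X_1$ is complete to $X_3$.

By (a) and (b), there are $x\in X_2$ and $e\in E$ with $e\to x$, neither of which is a backward neighbor of any of $a,b,c,d$. By (a) and (c), there are $a'\in A'$ and $e'\in E'$ with $e'\to a'$, neither of which is a backward neighbor of any of the six vertices already chosen.

Among these eight vertices, only the directions of the pairs $\{a,b\}$ and $\{c,d\}$ are undetermined.
\begin{itemize}
\item If $a\to b$ and $c\to d$, then $(a,b,x,c,e,d)$ has the backward edges (\ref{first}).
\item If $b\to a$, then $(a,a',b,e,e',d)$ has the backward edges (\ref{second}).
\item If $d\to c$, then $(a,a',c,e,e',d)$ has the backward edges (\ref{second}).
\end{itemize}
In every case we obtain $H_6$. So $H_6$ forces linear pure pairs. Its reverse does too, since reversing all edges preserves pure pairs. All tournaments on at most six vertices other than these two and $H_D$ force linear pure pairs by \cite{csss}.
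\bbox

\subsection{A necessary condition for regularity}

\begin{theorem}\label{limit}
Every regular tournament has an ordering whose backward edges form a forest. The Paley tournament $P_7$ is not regular.
\end{theorem}

\Proof
By \ref{main}, a regular tournament forces linear pure pairs. It is proved in \cite{csss} that every tournament forcing linear pure pairs has such an ordering, and that $P_7$ does not force them.
\bbox

\section{Conclusions}

The two properties that have been called strong in this subject are related: that of \cite{ch} implies that of \cite{bccz,csss}. So any verification of the strong EH-property, including one obtained from the product operation of \cite{ch}, is also a proof that linear pure pairs exist. By \ref{limit}, the method cannot reach all tournaments, and it fails already on seven vertices.

We have not settled Conjecture \ref{conj}. The EH-property of the tournaments considered here follows from \cite{nss6}, since a tournament whose backward edges form a forest is a union of two transitive sets. What is new is the linear conclusion. We have also not decided whether $H_D$ forces linear pure pairs. The proof for $H_6$ depends on the second ordering (\ref{second}), and we know of no substitute for it in the case of $H_D$. By \ref{criterion}, it would be enough to find $H_D$ in systems with no uneven pair. Finally, \ref{limit} gives only a necessary condition in answer to Choromanski's request for a description of the regular tournaments. We do not know whether every tournament that forces linear pure pairs is regular.

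\end{document}
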